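\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for rough operators]{A short proof of the noncommutative weak $L_1$-estimate for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the weak type $(1,1)$ estimate for operator-valued singular integrals under Seeger's angular $L\log L$ and radial Dini conditions, a result due to Hong, Wang, Wang and Xu and to Cao, Li and Wu. The main observation is that the part of the kernel lying in a thin cone solves a transport equation. After an elementary velocity averaging lemma, the decay of the bad function follows from the noncommutative Hardy--Littlewood inequality, applied on the side of the test function. No oscillatory integral estimate, Littlewood--Paley decomposition or $TT^*$ argument is needed.
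\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the weak type $(1,1)$ inequality for rough singular integrals acting on operator-valued functions.

The classical model is
\[
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^d}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy,\qquad d\ge2,
\]
where $\Omega\in L\log L(S^{d-1})$ has mean zero for the surface measure $\sigma$. Calder\'on and Zygmund \cite{CZ} showed that $T_\Omega$ is bounded on $L_p$ for $1<p<\infty$. The weak type $(1,1)$ bound was proved in the plane by Christ and Rubio de Francia \cite{CR} (see also \cite{Christ,Hofmann}), in all dimensions by Seeger \cite{Seeger}, and on homogeneous groups by Tao \cite{Tao}.

Seeger's theorem does not require homogeneity. Let $K$ be a tempered distribution that is a locally integrable function on $\R^d\setminus\{0\}$, and let $Tf=K*f$. For $\theta\in S^{d-1}$ and $a\ge2$, write
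\begin{align*}
V(\theta)&=\sup_{\rho>0}\int_\rho^{2\rho}|K(r\theta)|r^{d-1}\,dr,\\
\eta(a)&=\sup_{v>0,\ \rho\ge av}\int_{S^{d-1}}\int_\rho^{2\rho}|K((r-v)\theta)-K(r\theta)|r^{d-1}\,dr\,d\sigma(\theta),
\end{align*}
and
\[
W=\int_{S^{d-1}}V\,d\sigma,\qquad L=\int_{S^{d-1}}V(1+\log_+V)\,d\sigma,\qquad D=\int_2^\infty\eta(a)\frac{da}a.
\]
Put $\Lambda_K=1+D+W+L$. The theorem of \cite{Seeger} says that $T$ is of weak type $(1,1)$ when $\widehat K$ is bounded and $\Lambda_K$ is finite.

Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and equip $\n=L_\infty(\R^d)\,\bar\otimes\,\M$ with the trace $\varphi=\int dx\otimes\tau$. We write $|x|^2=x^*x$ and
\[
\|f\|_p=\varphi(|f|^p)^{1/p},\qquad \|f\|_{1,\infty}=\sup_{\alpha>0}\alpha\,\varphi\bigl(\one_{(\alpha,\infty)}(|f|)\bigr);
\]
see \cite{FK} for background. If $m=\widehat K$ is bounded, then $T$ acts on $L_2(\n)=L_2(\R^d;L_2(\M))$ as the Fourier multiplier with symbol $m$.

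Endpoint theory in this setting began with the maximal inequality of Mei \cite{Mei} and the Calder\'on--Zygmund decomposition of Parcet \cite{Parcet}, which is built on Cuculescu's projections \cite{Cuc}. Cadilhac, Conde-Alonso and Parcet \cite{CCP} later found a decomposition with a bounded good part; see \cite{HLX,HWWX2} for further results under regularity conditions on the kernel. For rough kernels, Lai \cite{Lai} treated $T_\Omega$ with $\Omega\in L(\log L)^{5/2}$. The full analogue of Seeger's theorem was obtained by Hong, Wang, Wang and Xu \cite{HWWX} and by Cao, Li and Wu \cite{CLW}. This is the result that we reprove.

\begin{thm}\label{thm:main}
Let $d\ge2$, and assume that $m=\widehat K\in L_\infty(\R^d)$, $D<\infty$ and $L<\infty$. Then $T$ extends to a bounded map from $L_1(\n)$ to $L_{1,\infty}(\n)$, and
\[
\|Tf\|_{1,\infty}\le C_d\bigl(\|m\|_\infty+\Lambda_K\bigr)\|f\|_1,\qquad f\in L_1(\n).
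\]
\end{thm}

Since $\|m\|_\infty\le\|m\|_\infty^2+1$ and $\Lambda_K\ge1$, this contains the bound $C_d(\|m\|_\infty^2+\Lambda_K)$ of \cite[Theorem~1.1]{HWWX}. The kernel of $T_\Omega$ has $V=(\log2)|\Omega|$ and $\eta(a)\le C_d\|\Omega\|_1/a$, and its symbol is bounded by \cite{CZ}. Hence we obtain the following.

\begin{cor}
If $\Omega\in L\log L(S^{d-1})$ has mean zero, then $\|T_\Omega f\|_{1,\infty}\le C_{d,\Omega}\|f\|_1$ for all $f\in L_1(\n)$.
\end{cor}

The proofs in \cite{Lai,HWWX,CLW} share a common scheme. The off-diagonal part of $f$ is expanded into Parcet's two doubly indexed families. One family is handled by Seeger's microlocal decomposition, which calls for his oscillatory integral estimates and for a $TT^*$ argument that separates near and distant scales. The other family needs its own Fourier analytic argument. Our proof uses none of these steps. It runs as follows.

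\smallskip
(i) We use the decomposition of \cite{CCP} and pair $Tf$ with a bounded test function $u\in L_2(\n)$. As noted in \cite{Lai,HWWX}, this decomposition is poorly suited to $TT^*$, but it causes no difficulty in the dual form. The diagonal and off-diagonal bad terms have the same shape and are covered by one estimate, Lemma~\ref{lem:decay}.

\smallskip
(ii) Following \cite{Seeger}, we cut the kernel into cones of aperture $\eps$ around directions $e$. The difference $a_0$ of two nearby translates of such a piece solves $\partial_ea_0=\eps\Div a$, where the vector field $a$ obeys the same size and support bounds as $a_0$. By Plancherel's theorem, we may then replace $u$ by functions whose $L_2$-norms are $O(\eps^{1/2})$ on average over $e$. This is the mechanism of velocity averaging \cite{GLPS}, in the limiting case of a full derivative on the right-hand side \cite{PS}. It rests on the same geometric fact as Seeger's argument: few directions are nearly orthogonal to a given frequency.

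\smallskip
(iii) For fixed $e$, the pieces at the various scales lie in dilates of one ellipsoid. A single application of Mei's inequality therefore controls all scales at once, and no interaction between two scales has to be estimated.

\smallskip
(iv) To reach the class $L\log L$ we keep two earlier ideas. One is Seeger's truncation and radial smoothing of the kernel, arranged in blocks as in \cite{HWWX}. The other is the $L_1$-bound for a block of consecutive bad terms from \cite[Lemma~2.2(ii)]{HWWX}; a cumulative bound of this kind is also a key step in \cite{CLW}. Both are proved below.

\smallskip
To our knowledge, the use of (ii) and (iii) for rough singular integrals is new even when $\M=\mathbb C$. Theorem~\ref{thm:main} is proved using only Plancherel's theorem and basic properties of the trace.

Section~\ref{sec:cz} contains the Calder\'on--Zygmund decomposition and the maximal inequality. The decay estimate is proved in Section~\ref{sec:inter}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The letter $C_d$ stands for constants that depend on $d$ alone.

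\section{Noncommutative Calder\'on--Zygmund decomposition}\label{sec:cz}

Let $\Q_k$ be the family of dyadic cubes of side $2^{-k}$, and let $\n_k\subset\n$ consist of the functions that are constant on each of them. We write $h_Q$ for the average of $h$ over $Q$, and $h_k=\E_kh=\sum_{Q\in\Q_k}h_Q\one_Q$. The cube $3Q$ is the union of $Q$ and its neighbours of the same generation.

Given $0\le h\in L_1(\n)$, $\lambda>0$ and $k_0\in\Z$, Cuculescu's projections $p_k,q_k\in\n_k$ are defined by $p_k=0$, $q_k=1$ for $k<k_0$, and
\[
p_k=\one_{(\lambda,\infty)}(q_{k-1}h_kq_{k-1}),\qquad q_k=q_{k-1}-p_k\qquad(k\ge k_0).
\]
The $p_k$ are pairwise orthogonal. For $k\ge k_0$, the spectral theorem gives
\begin{equation}\label{eq:cuc}
q_kh_kq_k\le\lambda,\qquad p_kh_kq_k=0,\qquad \lambda\varphi(p_k)\le\varphi(p_kh_k)=\varphi(p_kh).
\end{equation}
Let $p_Q,q_Q$ be the values of $p_k,q_k$ on $Q\in\Q_k$. As in \cite{Parcet}, put $\zeta=1-\bigvee_Qp_Q\one_{3Q}$. Then
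\begin{equation}\label{eq:zeta}
\varphi(1-\zeta)\le3^d\sum_k\varphi(p_k)\le\frac{3^d\|h\|_1}\lambda,\qquad \zeta(x)\le q_Q\quad\text{for a.e. }x\in3Q.
\end{equation}
The last inequality holds because $1-q_Q=\sum_{Q'\supseteq Q}p_{Q'}$, and $3Q\subset3Q'$ for every such $Q'$.

This construction already yields Mei's maximal inequality \cite{Mei} in the form we need.

\begin{lem}\label{lem:max}
Let $\T$ be an ellipsoid centered at the origin, $\T_j=2^{-j}\T$, and $M_jh(y)=|\T_j|^{-1}\int_{y+\T_j}h$. For $0\le h\in L_1(\n)$, $t>0$ and $j_0\in\Z$, there is a projection $\pi\in\n$ with
\[
\varphi(1-\pi)\le3^dt^{-1}\|h\|_1,\qquad \pi(M_jh)\pi\le C_dt\quad(j\ge j_0).
\]
\end{lem}

\begin{proof}
The statement is invariant under linear changes of variables, so let $\T$ be the unit ball. Then $M_jh(y)\le C_d\sum_Qh_Q$, where $Q$ runs over the $3^d$ cubes of $\Q_j$ with $y\in3Q$. Take $\pi=\zeta$, constructed with $\lambda=t$ and $k_0=j_0$, and apply \eqref{eq:cuc} and \eqref{eq:zeta}.
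\end{proof}

Let $\mathcal D_+$ be the set of finite sums $\sum_{Q\in\Q_{k_1}}x_Q\one_Q$, with $k_1\in\Z$ and $0\le x_Q\in\M\cap L_1(\M)$. From now on we fix $f\in\mathcal D_+$ and $\lambda>0$. Choose $k_0$ such that $f_k\le\lambda$ for all $k<k_0$, and let $p_k,q_k,\zeta$ be the projections associated with $h=f$. Then \eqref{eq:cuc} holds for all $k\in\Z$, and $p_k=0$ for $k>k_1$. With $q=q_{k_1}=1-\sum_kp_k$, we have
\begin{equation}\label{eq:q}
\lambda\varphi(1-q)\le\|f\|_1,\qquad qfq\le\lambda,\qquad p_kf_kp_k\le2^d\lambda,
\end{equation}
the last inequality because $f_k\le2^df_{k-1}$ and $p_k\le q_{k-1}$. For self-adjoint $P,R\in\n_k$, we use the notation
\[
\beta_k(P,R)=P(f-f_k)R+R(f-f_k)P.
\]
The next statement is the decomposition of \cite{CCP}, with its two bad parts merged.

\begin{thm}\label{thm:cz}
We have $f=g+\sum_kb_k$, a finite sum, where
\[
g=qfq+\sum_kp_kf_kp_k,\qquad b_k=q_{k-1}fq_{k-1}-q_kfq_k-p_kf_kp_k.
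\]
Moreover:
\begin{enumerate}
\item[\rm(i)] $\|g\|_2^2\le2^d\lambda\|f\|_1$;
\item[\rm(ii)] $q_kb_kq_k=0$;
\item[\rm(iii)] $b_k=\beta_k(p_k,r_k)$, where $r_k=q_k+\frac12p_k$ satisfies $r_kf_kr_k\le2^d\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The sum telescopes. By \eqref{eq:q}, $0\le g\le2^d\lambda$. Also $\varphi(g)=\varphi(f)$, which gives (i). Assertion (ii) is clear. For (iii), expand $q_{k-1}=q_k+p_k$ and use $p_kf_kq_k=0$, which also shows that $r_kf_kr_k=q_kf_kq_k+\frac14p_kf_kp_k$.
\end{proof}

We have no bound for $\sum_k\|b_k\|_1$. The substitute is the following lemma, whose identity and estimate are taken from the proof of \cite[Lemma~2.2(ii)]{HWWX}.

\begin{lem}\label{lem:block}
Let $j<l$ and $P=q_j-q_l$. Then
\[
\sum_{j<k\le l}b_k=Z+\beta_l(P,q_l),\qquad\text{where}\quad\|Z\|_1\le4\varphi(Pf).
\]
\end{lem}

\begin{proof}
Telescoping and writing $q_j=P+q_l$, we obtain the identity with
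\[
Z=PfP-\sum_{j<k\le l}p_kf_kp_k+Pf_lq_l+q_lf_lP.
\]
Both $PfP$ and the sum are positive and have trace $\varphi(Pf)$. By H\"older's inequality and \eqref{eq:cuc},
\[
\|Pf_lq_l\|_1\le\|P\|_2\|Pf_l^{1/2}\|_2\|f_l^{1/2}q_l\|_\infty\le\bigl(\lambda\varphi(P)\varphi(Pf)\bigr)^{1/2}\le\varphi(Pf),
\]
and the last term of $Z$ is the adjoint of $Pf_lq_l$.
\end{proof}

\section{Intermediate estimates}\label{sec:inter}

We say that a family $(H_j)_{j\in\Z}$ of scalar Borel functions has \emph{radial bound} $\mathfrak M$ if $H_j$ vanishes outside $\{2^{-j-2}\le|x|\le2^{-j}\}$, the map $r\mapsto H_j(r\theta)$ is $C^1$ on $(0,\infty)$ for every $\theta$, and
\[
|H_j|+2^{-j}|\partial_rH_j|\le\mathfrak M\,2^{jd}.
\]
In this section $(H_j)$ is such a family, and $u\in L_2(\n)$ satisfies $\|u\|_\infty\le1$. We abbreviate
\[
\I=\|f\|_1+\lambda\|u\|_2^2.
\]
There are two estimates. The first is the heart of the paper.

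\begin{lem}\label{lem:decay}
Let $s,N\ge1$ be integers. For each $j$, let $P_j\in\n_{j+s}$ be a projection and let $R_j\in\n_{j+s}$ be self-adjoint. Assume that only finitely many $P_j$ are nonzero, and that
\[
\sum_jP_j\le N(1-q),\qquad R_jf_{j+s}R_j\le2^d\lambda.
\]
Then
\[
\sum_j\bigl|\varphi\bigl((H_j*\beta_{j+s}(P_j,R_j))\,u\bigr)\bigr|\le C_d\,\mathfrak M\,N\,2^{-s/4}\,\I.
\]
\end{lem}

The second is the form in which the first will be applied.

\begin{lem}\label{lem:sum}
If in addition $\|H_j\|_1\le\gamma$ for all $j$, then for every integer $N\ge1$,
\[
\sum_j\Bigl|\varphi\Bigl(\Bigl(H_j*\sum_{k>j}b_k\Bigr)u\Bigr)\Bigr|\le C_dN\bigl(\gamma+\mathfrak M\,2^{-N/4}\bigr)\,\I.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $P_j=q_j-q_{j+N}$, so that $\sum_jP_j=N(1-q)$. By Lemma~\ref{lem:block} and Theorem~\ref{thm:cz}(iii),
\[
\sum_{k>j}b_k=Z_j+\beta_{j+N}(P_j,q_{j+N})+\sum_{s>N}\beta_{j+s}(p_{j+s},r_{j+s}),
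\]
where $\sum_j\|Z_j\|_1\le4N\|f\|_1$. By Young's inequality, the $Z_j$ contribute at most $4N\gamma\|f\|_1$. By Lemma~\ref{lem:decay}, the middle terms contribute at most $C_d\mathfrak MN2^{-N/4}\I$. Since $\sum_jp_{j+s}=1-q$, the same lemma bounds the contribution of each $s>N$ by $C_d\mathfrak M2^{-s/4}\I$. Summing in $s$ finishes the proof.
\end{proof}

The rest of the section is devoted to Lemma~\ref{lem:decay}. We normalize $\mathfrak M=1$, fix $s$, and put $\eps=2^{-s}$.

\subsection{A transport equation}
Let $\sigma_\eps\approx\eps^{d-1}$ be the measure of a cap $\{\theta\in S^{d-1}:|\theta-e|\le\eps\}$. For $e\in S^{d-1}$, define
\[
H_{j,e}(r\theta)=\sigma_\eps^{-1}\one_{\{|\theta-e|\le\eps\}}H_j(r\theta),\qquad\text{so that}\quad H_j=\int_{S^{d-1}}H_{j,e}\,d\sigma(e).
\]
Consider the Euclidean norm $|z|_e=\bigl((z\cdot e)^2+\eps^{-2}|z-(z\cdot e)e|^2\bigr)^{1/2}$ and the ellipsoids
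\[
\T_j=\{z:|z|_e\le2\sqrt d\,2^{-j}\},\qquad|\T_j|\approx2^{-jd}\eps^{d-1}.
\]
For $x\in\R^d$ and $y\in Q\in\Q_{j+s}$, put
\begin{equation}\label{eq:a0}
a_0(x,y)=H_{j,e}(x-y)-\frac1{|Q|}\int_QH_{j,e}(x-y')\,dy'.
\end{equation}

\begin{lem}\label{lem:transport}
There are scalar functions $a_1,\dots,a_d$ such that, for every $y$,
\begin{equation}\label{eq:transport}
e\cdot\nabla_xa_0=\eps\sum_{i=1}^d\partial_{x_i}a_i
\end{equation}
in the sense of distributions in $x$, and such that
\begin{equation}\label{eq:size}
|a_i(x,y)|\le C_d|\T_j|^{-1}\one_{y_0+\T_j}(x),\qquad0\le i\le d,
\end{equation}
whenever $y$ and $y_0$ belong to the same cube of $\Q_{j+s}$.
\end{lem}

\begin{proof}
In polar coordinates $z=r\theta$, set
\[
G=H_{j,e},\qquad F=(e-\theta)G,\qquad G'=r^{1-d}\partial_r(r^{d-1}G).
\]
Pairing with a test function and integrating by parts along each ray shows that $\Div(\theta G)=G'$. No angular regularity is used here. Hence
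\[
e\cdot\nabla G=\Div F+G',\qquad|G|+\eps^{-1}|F|+2^{-j}|G'|\le C_d|\T_j|^{-1}.
\]
For $y,y'\in Q\in\Q_{j+s}$ and $y_t=y+t(y'-y)$, we have, as distributions,
\[
G'(x-y)-G'(x-y')=\Div_x\Bigl[(y'-y)\int_0^1G'(x-y_t)\,dt\Bigr].
\]
Thus \eqref{eq:transport} holds if $(a_1,\dots,a_d)$ is the vector field
\[
\frac1{\eps|Q|}\int_Q\Bigl[F(x-y)-F(x-y')+(y'-y)\int_0^1G'(x-y_t)\,dt\Bigr]dy'.
\]
The size bound in \eqref{eq:size} follows from $|y'-y|\le\sqrt d\,\eps2^{-j}$. As for the support, $G$, $F$ and $G'$ vanish unless $|z|_e\le\sqrt2\,2^{-j}$, while $|y_t-y_0|_e\le\sqrt d\,2^{-j}$ for $y_0\in Q$.
\end{proof}

The next lemma is the velocity averaging step, in dual form.

\begin{lem}\label{lem:average}
For each $e\in S^{d-1}$ there are $u_{0,e},\dots,u_{d,e}\in L_2(\n)$, depending only on $u$, $e$ and $\eps$, such that
\begin{equation}\label{eq:swap}
\int a_0(x)u(x)\,dx=\sum_{i=0}^d\int a_i(x)u_{i,e}(x)\,dx
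\end{equation}
for all $a_0,\dots,a_d\in L_2(\R^d)$ satisfying \eqref{eq:transport}. Moreover, $U_e=\sum_{i=0}^d|u_{i,e}|^2$ satisfies
\begin{equation}\label{eq:gain}
\int_{S^{d-1}}\|U_e\|_1\,d\sigma(e)\le C_d\,\eps\|u\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
Define
\[
\widehat u_{0,e}(\xi)=\frac{\eps|\xi|\,\widehat u(\xi)}{\eps|\xi|+\mathrm i\,e\cdot\xi},\qquad
\widehat u_{i,e}(\xi)=\frac{\mathrm i\,\eps\xi_i\,\widehat u(\xi)}{\eps|\xi|+\mathrm i\,e\cdot\xi}\quad(1\le i\le d).
\]
Equation \eqref{eq:transport} says that $(e\cdot\xi)\widehat a_0(-\xi)=\eps\sum_{i\ge1}\xi_i\widehat a_i(-\xi)$. Therefore
\[
\sum_{i=0}^d\widehat a_i(-\xi)\widehat u_{i,e}(\xi)=\widehat a_0(-\xi)\widehat u(\xi),
\]
and integration in $\xi$ gives \eqref{eq:swap}. By Plancherel's theorem,
\[
\|U_e\|_1=\int_{\R^d}\frac{2\eps^2}{\eps^2+(e\cdot\xi/|\xi|)^2}\,\|\widehat u(\xi)\|_{L_2(\M)}^2\,d\xi.
\]
Since $\sigma\{e:|e\cdot\xi|\le t|\xi|\}\le C_dt$ for all $t>0$, the integral of the fraction over $e\in S^{d-1}$ is at most $C_d\eps$. This proves \eqref{eq:gain}.
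\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}
It suffices to prove the estimate with $\beta_{j+s}(P_j,R_j)$ replaced by
\[
X_j=P_j(f-f_{j+s})R_j=(\mathrm{id}-\E_{j+s})(P_jfR_j).
\]
Indeed, the other half is $X_j^*$, and $\varphi((H_j*X_j^*)u)$ is the complex conjugate of $\varphi((\overline{H_j}*X_j)u^*)$.

Fix $e\in S^{d-1}$ for the moment. Moving the convolution and $\mathrm{id}-\E_{j+s}$ onto $u$, we get
\[
\varphi\bigl((H_{j,e}*X_j)u\bigr)=\varphi(P_jfR_j\Psi_j),\qquad\Psi_j(y)=\int a_0(x,y)u(x)\,dx,
\]
with $a_0$ as in \eqref{eq:a0}. As in the treatment of off-diagonal terms in \cite{CCP,HLX}, we split $f=f^{1/2}f^{1/2}$. The Cauchy--Schwarz inequality for the factors $P_jf^{1/2}$ and $f^{1/2}R_j\Psi_jP_j$ gives
\begin{equation}\label{eq:cs}
\bigl|\varphi\bigl((H_{j,e}*X_j)u\bigr)\bigr|\le\varphi(P_jf)^{1/2}\varphi(P_jY_j)^{1/2},\qquad Y_j=\E_{j+s}\bigl(|f^{1/2}R_j\Psi_j|^2\bigr).
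\end{equation}

We claim that $Y_j$ obeys the two bounds
\begin{equation}\label{eq:two}
Y_j\le C_d\lambda,\qquad Y_j\le C_d\lambda\,M_jU_e,
\end{equation}
where $M_j$ is the average over $\T_j$, as in Lemma~\ref{lem:max}. To see this, let $w\in L_2(\n)$, let $a$ be any scalar kernel satisfying \eqref{eq:size}, and put $\Phi(y)=\int a(x,y)w(x)\,dx$. Let $y,y_0\in Q\in\Q_{j+s}$, and let $R_Q$ be the value of $R_j$ on $Q$. The convexity of the operator square, in the form $|\int aF|^2\le(\int|a|)\int|a||F|^2$, yields
\[
\bigl|f(y)^{1/2}R_Q\Phi(y)\bigr|^2\le\frac{C_d}{|\T_j|}\int_{y_0+\T_j}w(x)^*R_Qf(y)R_Q\,w(x)\,dx.
\]
On the right, only $f(y)$ depends on $y$. Averaging over $y\in Q$ and using $R_Qf_QR_Q\le2^d\lambda$, we obtain
\[
\E_{j+s}\bigl(|f^{1/2}R_j\Phi|^2\bigr)\le C_d\lambda\,M_j(|w|^2).
\]
The choice $(a,w)=(a_0,u)$ gives the first bound in \eqref{eq:two}, since $|u|^2\le1$. By Lemmas~\ref{lem:transport} and~\ref{lem:average}, we also have $\Psi_j(y)=\sum_{i=0}^d\int a_i(x,y)u_{i,e}(x)\,dx$. Hence the choices $(a,w)=(a_i,u_{i,e})$, together with $|\sum_{i=0}^dx_i|^2\le(d+1)\sum_{i=0}^d|x_i|^2$, give the second bound.

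The function $U_e$ does not depend on $j$. Apply Lemma~\ref{lem:max} to $h=U_e$ with $t=\eps^{1/2}$, choosing $j_0$ so that $P_j=0$ for $j<j_0$. We use the second bound in \eqref{eq:two} on the resulting projection $\pi$, and the first bound on $\pi^\perp=1-\pi$. For $j\ge j_0$, this gives
\[
Y_j\le2\pi Y_j\pi+2\pi^\perp Y_j\pi^\perp\le C_d\lambda\bigl(\eps^{1/2}+\pi^\perp\bigr).
\]
Since $\sum_jP_j\le N(1-q)$, it follows from \eqref{eq:q} that
\begin{align*}
\sum_j\varphi(P_jY_j)&\le C_dN\lambda\bigl(\eps^{1/2}\varphi(1-q)+\varphi(\pi^\perp)\bigr)\\
&\le C_dN\bigl(\eps^{1/2}\|f\|_1+\eps^{-1/2}\lambda\|U_e\|_1\bigr).
\end{align*}
We also have $\sum_j\varphi(P_jf)\le N\|f\|_1$. Summing \eqref{eq:cs} over $j$, we find
\[
\sum_j\bigl|\varphi\bigl((H_{j,e}*X_j)u\bigr)\bigr|\le C_dN\|f\|_1^{1/2}\bigl(\eps^{1/2}\|f\|_1+\eps^{-1/2}\lambda\|U_e\|_1\bigr)^{1/2}.
\]
Finally, integrate over $e\in S^{d-1}$. By the Cauchy--Schwarz inequality and \eqref{eq:gain}, the result is at most $C_dN\|f\|_1^{1/2}(\eps^{1/2}\I)^{1/2}\le C_dN\eps^{1/4}\I$. \qed

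\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Every element of the linear span of $\mathcal D_+$ is a combination $f^{(1)}-f^{(2)}+\mathrm if^{(3)}-\mathrm if^{(4)}$ of elements of $\mathcal D_+$ with no larger $L_1$-norm. This span is dense in $L_1(\n)$ and in $L_1(\n)\cap L_2(\n)$. It is therefore enough to prove the inequality for $f\in\mathcal D_+$; the extension by continuity then agrees with $T$ on $L_1(\n)\cap L_2(\n)$.

We shall show that, for every $\lambda>0$ and with $A=C_d(\|m\|_\infty+\Lambda_K)$,
\begin{equation}\label{eq:goal}
|\varphi((Tf)u)|\le A\bigl(\|f\|_1+\lambda\|u\|_2^2\bigr)\quad\text{if }u=\zeta u\zeta\in L_2(\n),\ \|u\|_\infty\le1.
\end{equation}
Let us first see why this suffices. Given $\alpha>0$, take $\lambda=\alpha/(2A)$. Let $F=\zeta(Tf)\zeta\in L_2(\n)$ have polar decomposition $F=w|F|$. The projection $\Pi=\one_{(\alpha,\infty)}(|F|)$ has finite trace, and $u=\Pi w^*$ is admissible in \eqref{eq:goal}, with $\|u\|_2^2=\varphi(\Pi)$. Hence
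\[
\alpha\varphi(\Pi)\le\varphi(|F|\Pi)=\varphi((Tf)u)\le A\|f\|_1+\tfrac\alpha2\varphi(\Pi),
\]
so that $\varphi(\Pi)\le2A\|f\|_1/\alpha$. Now $Tf-F=(1-\zeta)Tf+\zeta(Tf)(1-\zeta)$, and each of these two terms has a support projection of trace at most $\varphi(1-\zeta)$. The subadditivity of distribution functions \cite{FK} and \eqref{eq:zeta} give
\[
\varphi\bigl(\one_{(\alpha,\infty)}(|Tf|)\bigr)\le\varphi(\Pi)+2\varphi(1-\zeta)\le(2+4\cdot3^d)\,A\,\frac{\|f\|_1}\alpha,
\]
which is the desired estimate.

In proving \eqref{eq:goal}, we may assume that $u$ has bounded support in $\R^d$, by approximation in $L_2(\n)$. Write $f=g+b$ with $b=\sum_kb_k$, as in Theorem~\ref{thm:cz}. The good function satisfies
\begin{equation}\label{eq:good}
|\varphi((Tg)u)|\le\|m\|_\infty\|g\|_2\|u\|_2\le2^{d/2}\|m\|_\infty\,\I.
\end{equation}
It remains to estimate $\varphi((Tb)u)$.

\subsection{Dyadic decomposition and kernel estimates}
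Fix a smooth nonincreasing function $\psi$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Put
\[
\chi_j(r)=\psi(2^jr)-\psi(2^{j+1}r),\qquad K_j(x)=\chi_j(|x|)K(x).
\]
Then $0\le\chi_j\le1$, the support of $\chi_j$ lies in $[2^{-j-2},2^{-j}]$, and $\|K_j\|_1\le2W$. The following lemma is the only place where $D$ and $L$ enter.

\begin{lem}\label{lem:kernel}
We can write $K_j=\sum_{n\ge1}K_j^n$, with convergence in $L_1(\R^d)$, in such a way that $(K_j^n)_j$ has radial bound $C_d2^{3\cdot2^n}$ and $\gamma_n=\sup_j\|K_j^n\|_1$ satisfies
\[
\sum_{n\ge1}2^n\gamma_n\le C_d(W+D+L).
\]
\end{lem}

\begin{proof}
Choose $0\le\omega\in C_c^\infty((0,1))$ with integral one. For $a\ge2$ and $\rho=2^{-j-2}$, define
\[
H_j^a(r\theta)=\chi_j(r)\,\one_{\{V(\theta)\le a\}}\int_0^{\rho/a}K((r-v)\theta)\,\frac a\rho\,\omega\Bigl(\frac{av}\rho\Bigr)\,dv.
\]
Here $r-v\in[\rho/2,4\rho]$, and $\int_{\rho/2}^{4\rho}|K(t\theta)|\,dt\le C_d\rho^{1-d}a$ when $V(\theta)\le a$. Letting the derivative fall on $\chi_j$ and $\omega$, we get
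\[
|H_j^a|\le C_da^2\rho^{-d},\qquad|\partial_rH_j^a|\le C_da^3\rho^{-d-1}.
\]
Thus $(H_j^a)_j$ has radial bound $C_da^3$. The definitions of $\eta$ and $V$, applied on $[\rho,2\rho]$ and $[2\rho,4\rho]$, give
\[
\|K_j-H_j^a\|_1\le2\delta(a),\qquad\text{where}\quad\delta(a)=\eta(a)+\int_{\{V>a\}}V\,d\sigma.
\]
The function $\delta$ is nonincreasing, and $\int_2^\infty\delta(a)\,da/a\le D+L$ by Fubini's theorem. With $a_n=2^{2^n}$, it follows that
\[
\sum_{n\ge1}2^n\delta(a_n)\le\frac2{\log2}\sum_{n\ge1}\int_{a_{n-1}}^{a_n}\delta(a)\frac{da}a\le3(D+L).
\]
Set $K_j^1=H_j^{a_1}$, and $K_j^n=H_j^{a_n}-H_j^{a_{n-1}}$ for $n\ge2$. Then $\gamma_1\le2W+2\delta(a_1)$ and $\gamma_n\le4\delta(a_{n-1})$ for $n\ge2$, and the lemma follows.
\end{proof}

\subsection{Estimate for the bad function}
The distribution $K^{(k)}=\psi(2^k|\cdot|)K$ is supported in $\{|x|\le2^{-k}\}$. Its Fourier transform is the convolution of $m$ with an integrable function, so it is bounded. For $Q\in\Q_k$, the function $K^{(k)}*(b_k\one_Q)\in L_2(\n)$ vanishes almost everywhere outside $3Q$, and
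\[
q_Q\bigl(K^{(k)}*(b_k\one_Q)\bigr)q_Q=K^{(k)}*(q_kb_kq_k\one_Q)=0
\]
by Theorem~\ref{thm:cz}(ii). On $3Q$ we have $u=q_Quq_Q$, by \eqref{eq:zeta}. Hence $\varphi((K^{(k)}*b_k)u)=0$. Since $K-K^{(k)}=\sum_{j<k}K_j$, we arrive at
\[
\varphi((Tb)u)=\sum_j\varphi\Bigl(\Bigl(K_j*\sum_{k>j}b_k\Bigr)u\Bigr).
\]
All sums here are finite, because $u$ and the finitely many nonzero $b_k$ have bounded supports.

Now insert $K_j=\sum_nK_j^n$, and apply Lemma~\ref{lem:sum} to the family $(K_j^n)_j$ with $N=2^{n+4}$. By Lemma~\ref{lem:kernel},
\[
|\varphi((Tb)u)|\le C_d\sum_{n\ge1}2^n\bigl(\gamma_n+2^{3\cdot2^n}2^{-4\cdot2^n}\bigr)\,\I\le C_d\Lambda_K\,\I.
\]
Together with \eqref{eq:good}, this proves \eqref{eq:goal}, and hence Theorem~\ref{thm:main}. \qed

\end{document}
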